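\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\varepsilon}
\def\D{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf On the bidomain equations with curved excitation fronts}%
\footnote{MSC: 35B25, 35K57, 53E10, 92C30.\\
Key words: bidomain model, eikonal--curvature equation, asymptotic expansion,
internal layer.}
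\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that thin excitation fronts of the bidomain equations obey the
eikonal--curvature law, as long as the limit front is smooth and the plane
fronts tangent to it are linearly stable. The conductivities are variable and
need not be proportional. When the two wells have equal depth and the Frank
diagram is uniformly convex, stability always holds and the limit is an
anisotropic mean curvature flow. The solutions are described to any order by an
expansion with a large amplitude internal layer, whose initial profile is
arbitrary.
\end{abstract}

\section{Introduction}

A heart beat is triggered by a thin front of electrical excitation which runs
through the muscle. In 1978 Tung \cite{Tu} described the tissue as two
superposed anisotropic conductors, the intracellular and the extracellular
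media. This is the \textit{bidomain model}. In 1990 and 1991 Colli Franzone,
Guerri and Rovida \cite{CGR} and Keener \cite{Ke} derived from it, by formal
asymptotics, equations for the front alone. These \textit{eikonal--curvature
equations} are now standard tools of electrocardiology (cf. \cite{CPS}).

We work on a flat torus $\TT^n$, $n\ge2$. The conductivities $A_i(x)$, $A_e(x)$
are smooth, symmetric and positive definite. The ionic current is given by a
smooth bistable function $f$: it vanishes at $0<u_*<1$, it is negative on
$(0,u_*)$ and positive on $(u_*,1)$, and $f'(0)<0$, $f'(1)<0$. There are a
unique speed $c$ and a unique decreasing profile $\phi$ such that
\[
\phi''+c\phi'+f(\phi)=0,\qquad \phi(-\infty)=1,\quad \phi(0)=\tfrac12,\quad
\phi(+\infty)=0 .
\]
The speed vanishes exactly when $\int_0^1f=0$. To select the time scale on which
fronts move, we set $\ell=1$ if $c\ne0$ and $\ell=2$ if $c=0$. The potentials
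$u_i,u_e$ and their difference $u=u_i-u_e$ satisfy
\begin{equation}\label{bi}
\eps^\ell\D_tu-f(u)=\eps^2\Lambda_iu_i=-\eps^2\Lambda_eu_e,
\qquad \Lambda_{i,e}:=\dv(A_{i,e}\nabla\,\cdot\,).
\end{equation}
Let $\cK u$ be the solution $e$, with zero mean, of
$(\Lambda_i+\Lambda_e)e=-\Lambda_iu$, and let $\Lambda u:=\Lambda_i(u+\cK u)$.
Then (\ref{bi}) is the nonlocal equation
\begin{equation}\label{eq}
\cN(u):=\eps^\ell\D_tu-\eps^2\Lambda u-f(u)=0,\qquad u_e=\cK u .
\end{equation}
The operator $\Lambda$ is self-adjoint, and
$-\langle\Lambda u,u\rangle=\int A_i\nabla u_i\cdot\nabla u_i+A_e\nabla
u_e\cdot\nabla u_e\ge c_0\|\nabla u\|_{L^2}^2$ with $c_0>0$. Its principal
symbol is $-Q$, where
\[
Q(x,\xi):=\frac{Q_iQ_e}{Q_i+Q_e},\qquad Q_{i,e}:=A_{i,e}(x)\xi\cdot\xi .
\]
The set $\{Q(x,\cdot)\le1\}$ is the \textit{Frank diagram}. We also put
\begin{equation}\label{p}
\theta:=\frac{Q_i}{Q_i+Q_e},\qquad
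p:=\tfrac12\D_\xi Q=\big((1-\theta)^2A_i+\theta^2A_e\big)\xi .
\end{equation}

By a \textit{front} we mean a smooth family $(\Gamma_t)_{0\le t\le T}$ of closed
hypersurfaces, each being the common boundary of an excited region
$\Omega_-(t)$ and of a resting region $\Omega_+(t)$. Its \textit{distance
function} $d$ is defined near $\Gamma_t$ by
\[
Q(x,\nabla d)=1,\qquad d=0\ \text{ on }\Gamma_t,\qquad \pm d>0\ \text{ in }\Omega_\pm(t).
\]
The method of characteristics provides it whether or not $Q$ is convex. We
extend $d$ smoothly to $\TT^n$ without new zeros. Along a front, $\theta$ and $p$
are evaluated at $(x,\nabla d)$, and $\kappa:=\dv p$ is the anisotropic mean
curvature. The normal is $\nu=\nabla d/|\nabla d|$ and the normal velocity is
$V=-\sqrt{Q(x,\nu)}\,\D_td$. The formal prediction is that
$u\simeq\phi(d/\eps)$, where the front obeys the eikonal--curvature law
\begin{equation}\label{ec}
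\eps^{\ell-1}V=\sqrt{Q(x,\nu)}\,(c-\eps\kappa).
\end{equation}
In the limit $\eps\to0$ this becomes
\begin{equation}\label{lim}
V=c\sqrt{Q(x,\nu)}\quad\text{if }c\ne0,\qquad
V=-\sqrt{Q(x,\nu)}\,\kappa\quad\text{if }c=0 .
\end{equation}

When $A_i$ and $A_e$ are proportional, (\ref{eq}) reduces to a local equation
whose limit is classical. In cardiac tissue they are not proportional, and the
comparison principle is lost. In \cite{BCP}, Bellettini, Colli Franzone and
Paolini justify (\ref{ec}) for a local scalar equation with the same anisotropy;
their passage to the bidomain system is formal. So is the analysis of the case
$c=0$ in \cite{ABP}. Ambrosio, Colli Franzone and Savar\'e \cite{ACS} obtain a
$\Gamma$-limit for the static energy. For constant conductivities in two
dimensions, Mori and Matano \cite{MM} study the spectrum of plane fronts and
show that they are unstable in the directions where the Frank diagram is
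concave. Matano, Mori and Nara \cite{MMN} deduce nonlinear stability from
spectral stability for plane fronts in a strip. As far as we know, the
justification of (\ref{ec}) or (\ref{lim}) for curved fronts of (\ref{bi}) has
remained open. It is the subject of this paper.

In view of \cite{MM}, we impose a stability condition. Let $Q(x,\xi)=1$ and
$D_y=-i\D_y$. For $\eta\in\RR^n$ with $p(x,\xi)\cdot\eta=0$, consider on
$L^2(\RR)$ the operator
\[
L_\eta:=-Q(x,\xi D_y+\eta)+c\D_y+f'(\phi)=L_0-R(D_y,\eta),
\]
where $L_0=\D_y^2+c\D_y+f'(\phi)$ and
$R(\zeta,\eta):=Q(x,\zeta\xi+\eta)-\zeta^2$. We call $(x,\xi)$ \textit{stable}
if
\begin{itemize}
\item[(S1)] the Hessian $\D_\xi^2Q(x,\xi)$ is positive definite;
\item[(S2)] for every such $\eta\neq0$, the spectrum of $L_\eta$ lies in
$\{\re\lambda<0\}$.
\end{itemize}

We recall some classical facts \cite{FM,Sa,He}. The function $\phi'$ and the
adjoint mode $\psi:=e^{cy}\phi'/\int e^{cy}\phi'^2$ decay exponentially. On
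$L^2$, and on bounded uniformly continuous functions, $0$ is a simple eigenvalue
of $L_0$, with projector $\Pi w=(\int w\psi)\phi'$. We fix
$0<\omega_0<\min(|f'(0)|,|f'(1)|)$ such that the rest of the spectrum lies in
$\{\re\lambda<-\omega_0\}$. Then $e^{\tau L_0}(1-\Pi)=O(e^{-\omega_0\tau})$, and
$(\lambda-L_0)^{-1}-\Pi/\lambda$ is bounded for $\re\lambda\ge0$. In particular
\[
M_f:=\sup_{\re\lambda>0}\ (\re\lambda)\,\|(\lambda-L_0)^{-1}\|_{L^2\to L^2}
\]
is finite. Our first result gives sufficient conditions for stability.

\begin{theorem}\label{crit}
Fix $x$. Assume that there are a positive definite quadratic form $S$ and numbers
$0<b_-\le b_+$ such that
\[
b_-S\le\tfrac12\D_\xi^2Q(x,\xi)\le b_+S\quad\text{for all }\xi\ne0,
\qquad M_f\,(b_+-b_-)<b_++b_- .
\]
Then all directions are stable at $x$. This applies in each of the following
cases:
\begin{itemize}
\item[(i)] $\D_\xi^2Q>0$ for all $\xi\neq0$, and $c=0$;
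\item[(ii)] $\D_\xi^2Q>0$ for all $\xi\neq0$, and $f(u)=u(1-u)(u-u_*)$ with
$u_*$ close enough to $\frac12$;
\item[(iii)] $f$ is arbitrary, and $A_e$ is close enough to a positive multiple
of $A_i$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\D_\xi Q(x,\zeta\xi)\cdot\eta=0$, Taylor's formula gives
$b_-S(\eta)\le R(\zeta,\eta)\le b_+S(\eta)$. Let $b=(b_++b_-)/2$, $\eta\ne0$ and
$\re\lambda\ge0$. Then
\[
\lambda-L_\eta=\big(\lambda+bS(\eta)-L_0\big)+\big(R(D_y,\eta)-bS(\eta)\big).
\]
The inverse of the first term has norm at most $M_f/(bS(\eta))$. The second term
has norm at most $(b_+-b_-)S(\eta)/2$. A Neumann series gives (S2).

In case (i), $L_0$ is self-adjoint and $M_f=1$. In case (iii), $Q$ is
$C^2$-close on the unit sphere to a quadratic form, so $b_+/b_-$ can be taken
close to $1$. In case (ii), let $\delta=|u_*-\frac12|$. The profile $\phi$ does
not depend on $u_*$, so $\re\langle L_0w,w\rangle\le C\delta\|w\|^2$. We use this
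bound when $\re\lambda\ge\sqrt\delta$. Otherwise we use
$(\lambda-L_0)^{-1}=\Pi/\lambda+O(1)$, which is uniform for small $\delta$, with
$\|\Pi\|=1+O(\delta)$. It follows that $M_f\le1+C\sqrt\delta$.
\end{proof}

We prescribe initial data of the form
\begin{equation}\label{data}
u^\eps(0,x)=U_0\big(x,d(0,x)/\eps\big).
\end{equation}
Here $U_0:\TT^n\times\RR\to[0,1]$ is smooth, $\D_yU_0$ and all its derivatives
decrease rapidly in $y$, and
\begin{equation}\label{basin}
U_0(x,+\infty)<u_*\ \text{ on }\overline{\Omega_+(0)},\qquad
U_0(x,-\infty)>u_*\ \text{ on }\overline{\Omega_-(0)} .
\end{equation}
The profile $U_0$ need not be monotone or close to $\phi$. Here is the main
result.

\begin{theorem}\label{main}
Let $(\Gamma_t)_{0\le t\le T}$ be a front which solves $(\ref{lim})$. Assume that
$(x,\nabla d(t,x))$ is stable for all $t\in[0,T]$ and $x\in\Gamma_t$. Then there
are $\eps_0,C,\omega>0$ and fronts $\Gamma^\eps$, depending smoothly on
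$\eps\in[0,\eps_0]$, with $\Gamma^0=\Gamma$, such that the following holds for
$0<\eps\le\eps_0$. The problem $(\ref{eq})$, $(\ref{data})$ has a unique smooth
solution on $[0,T]\times\TT^n$, and
\begin{gather}
\big|u^\eps-\phi(d^\eps/\eps)\big|\le C\big(\eps^2+e^{-\omega t/\eps^\ell}\big)
\quad\text{on }[0,T]\times\TT^n,\label{conv}\\
\big|\eps^{\ell-1}V^\eps-\sqrt{Q(x,\nu^\eps)}\,(c-\eps\kappa^\eps)\big|\le C\eps^2
\quad\text{on }\Gamma^\eps_t .\label{law}
\end{gather}
The superscript $\eps$ on $d,V,\nu,\kappa$ refers to $\Gamma^\eps$.
\end{theorem}

For $t\ge(2/\omega)\eps^\ell|\ln\eps|$, the level set $\{u^\eps=\frac12\}$ is
therefore at Hausdorff distance $O(\eps^3)$ from $\Gamma^\eps_t$, and $O(\eps)$
from $\Gamma_t$. When $c\ne0$ the curvature term displaces the front by an amount
of order $\eps$, so this term is justified as well. When $c=0$, Theorems
\ref{crit} and \ref{main} give convergence to the anisotropic mean curvature
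flow, on its whole interval of smoothness, under the sole assumption
$\D^2_\xi Q>0$.

\begin{remark}\rm
The method comes from the work of Gu\`es and Sueur \cite{GS} on the
Landau--Lifshitz equations. They describe a transition of large amplitude by a
profile which solves a nonlinear parabolic equation in time and in a fast normal
variable, with $x$ as a parameter. They observe that the nonlocal demagnetizing
field, which has the transmission property of \cite{BM}, acts on the layer
through its symbol at the normal. Here $\cK$ plays the role of that field. The
new difficulty is that the reaction term is stiff, so that the remainder can
only be controlled through the stability of the layer.
\end{remark}

\begin{remark}\rm
Combining an expansion of high order with a spectral estimate goes back to
\cite{DS,Ch,ABC}. Assuming the stability of plane profiles and then freezing
coefficients is familiar from the theory of viscous shocks \cite{GMWZ}. What
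allows these ideas to work for $\Lambda$ is Lemma \ref{nf}: in coordinates
adapted to the front, the nonlocal part of $\Lambda$ carries two tangential
derivatives, up to a bounded operator.
\end{remark}

\begin{remark}\rm
We do not know whether convexity of the Frank diagram implies (S2) for every
$f$. Outside the range of Theorem \ref{crit}, (S2) remains a hypothesis on a
family of operators in one variable. We do not treat boundaries, recovery
variables, or times beyond the first singularity of (\ref{lim}).
\end{remark}

\section{Asymptotic expansion}

We first introduce the spaces of profiles. In this paragraph and in Section
\ref{s1}, the front may depend smoothly on an additional small parameter
$\sigma$, and reduces to $\Gamma$ for $\sigma=0$. We call \textit{rays} the
integral curves of $p(t,\cdot)$. Note that
\begin{equation}\label{ray}
p\cdot\nabla d=1,\qquad p\cdot\nabla\D_td=0 .
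\end{equation}
We fix $\delta_0>0$ such that, for all the fronts considered,
$\{|d|\le\delta_0\}$ is a tubular neighborhood foliated by rays. We also fix
$\chi\in C_0^\infty(-\delta_0,\delta_0)$, equal to $1$ near $0$. Functions on
$\Gamma_t$ are extended to the tube as constants along rays.

A \textit{profile} is a smooth function $F(\eps,t,\sigma,x,y)$, with
$\eps\in[0,\eps_0]$, $x\in\TT^n$ and $y\in\RR$, such that all its derivatives are
bounded and those which contain $\D_y$ decrease rapidly in $y$. As in \cite{GS},
$F|$ denotes its value at $y=d/\eps$. Let $\cP$ be the set of the families $F|$.
It is an algebra, stable under composition with smooth functions and under
$\eps\nabla$ and $\eps\D_t$. For instance
\[
\eps\nabla(F|)=(\nabla d\,\D_yF+\eps\nabla_xF)| .
\]
A family is \textit{negligible} if it is $O(\eps^\infty)$ together with all its
derivatives. It then belongs to $\eps^k\cP$ for every $k$.

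The \textit{principal part} of $F|$ consists of the \textit{inner part}
$F|_{\eps=0}$ on $\Gamma_t\times\RR$ and of the \textit{outer parts}
$F|_{\eps=0,\,y=\pm\infty}$ on $\overline{\Omega_\pm}$. These are the limits of
the family at the point $\{d=\eps y\}$ of a ray and at a fixed point of
$\Omega_\pm$. Hence they do not depend on the profile chosen to represent it.

To describe the initial layer we let $\tau=t/\eps^\ell$. A profile which also
depends on $\tau\ge0$ is \textit{transient} if all the above bounds, including
those of the $\tau$-derivatives, hold with a factor $e^{-\omega\tau}$ for every
$\omega<\omega_0$. Let $\cT$ be the set of the corresponding families.

Theorem \ref{main} is the case $K=2$ of the next statement, where $\cP$ and $\cT$
are built on the limit front.

\begin{theorem}\label{main2}
Under the assumptions of Theorem $\ref{main}$, let $K\ge2$. There are fronts
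$\Gamma^\eps$, smooth in $\eps$, with $\Gamma^0=\Gamma$ and satisfying
$(\ref{law})$, such that for small $\eps$ the solution of $(\ref{eq})$,
$(\ref{data})$ exists on $[0,T]$ and
\[
u^\eps=a^\eps+v^\eps+w^\eps,\qquad a^\eps\in\phi(d^\eps/\eps)+\eps^2\cP,\qquad
v^\eps\in\cT,\qquad \|w^\eps\|_{L^\infty}\le C\eps^K .
\]
\end{theorem}

The proof has four parts. Section \ref{s1} computes the action of $\cK$ and
$\Lambda$ on $\cP$. Section \ref{s2} constructs $a^\eps$ and $\Gamma^\eps$, and
Section \ref{s3} constructs $v^\eps$. The remainder is estimated in Section
\ref{s4}.

\subsection{Action of the nonlocal operator on the layers}\label{s1}

Fix a smooth function $H(y)$, equal to $0$ for $y\le-1$ and to $1$ for $y\ge1$.

\begin{lemma}\label{pp}
(i) An element of $\cP$ whose principal part vanishes belongs to $\eps\cP$.

(ii) Let $U$ be a profile on $\Gamma_t\times\RR$, and let $U_\pm$ be smooth on
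$\overline{\Omega_\pm}$, with $U(\cdot,\pm\infty)=U_\pm$ on $\Gamma_t$. Put
$U^\circ:=U-U_+H-U_-(1-H)$ on $\Gamma_t\times\RR$. Then
\[
\cE U:=\big(U_+H+U_-(1-H)+\chi(d)U^\circ\big)\big|
\]
has principal part $(U,U_\pm)$. Up to a negligible family, it does not depend on
the smooth extensions of $U_\pm$ to $\TT^n$.
\end{lemma}

\begin{proof}
If a smooth function $g$ vanishes on $\overline{\Omega_+}$, it is flat on
$\Gamma_t$, and $gH(d/\eps)$ is negligible. The same holds on the other side.
This proves (ii). For (i) we may assume that $F$ is independent of $\eps$. Write
$F=F_+H+F_-(1-H)+F^\circ$, where $F_\pm$ are the limits at $\pm\infty$. The first
two terms give negligible families. The third decreases rapidly in $y$ and
vanishes for $x\in\Gamma_t$. Thus $F^\circ=dF^1$ with $F^1$ rapidly decreasing,
and $F^\circ|=\eps(yF^1)|$.
\end{proof}

\begin{lemma}\label{K}
Let $u=F|\in\cP$.

(i) One has $\cK u=G|\in\cP$, with $\D_yG=-\theta\,\D_yF$ for $\eps=0$,
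$x\in\Gamma_t$.

(ii) One has $\eps^2\Lambda u\in\cP$. Its inner part is $\D_y^2F$ and its outer
parts vanish.

(iii) One has
$\eps^2\Lambda(\phi|)-\big(\phi''+\eps\chi(d)\kappa\,\phi'\big)\big|\in\eps^2\cP$.
\end{lemma}

\begin{proof}
\emph{Step 1. We apply $\cK$ to a single jump.}
Let $|\rho|\le\delta_0$, $g\in C^\infty(\TT^n)$ and
$e=\cK(g{\bf 1}_{\{d>\rho\}})$. On each side of $\{d=\rho\}$, the function $e$
solves an elliptic equation with a smooth right side. Matching the terms carried
by the hypersurface prescribes smooth jumps for $e$ and for its conormal
derivative. The most singular terms give $(Q_i+Q_e)[e]+Q_ig=0$. By the
regularity theory of elliptic transmission problems, $e$ is smooth up to each
side. Straightening the hypersurface and using Seeley's extension \cite{Se}, we
get
\[
\cK(g{\bf 1}_{\{d>\rho\}})=k^0[\rho,g]+k^1[\rho,g]\,{\bf 1}_{\{d>\rho\}},
\qquad k^1[\rho,g]=-\theta g\ \text{ on }\{d=\rho\}.
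\]
The functions $k^0,k^1$ are smooth in $(t,\sigma,\rho,x)$, and they depend
linearly and continuously on $g$.

\emph{Step 2. We write a layer as a superposition of jumps.}
Let $g_z=\D_yF(\cdot,z)$. Up to a negligible family,
\[
u=F(\cdot,-\infty)+\int_\RR\chi(\eps z)\,g_z\,{\bf 1}_{\{d>\eps z\}}\,dz .
\]
The operator $\cK$ preserves negligible families. Up to such a family we thus
have $\cK u=G|$, with
\[
G=\cK F(\cdot,-\infty)+\int_\RR\chi(\eps z)\,k^0[\eps z,g_z]\,dz
+\int_{-\infty}^y\chi(\eps z)\,k^1[\eps z,g_z]\,dz .
\]
This is a profile because $g_z$ decreases rapidly in $z$, and (i) follows. The
inner part of $\eps^2\Lambda_i(u+\cK u)$ is then $(1-\theta)Q_i\D_y^2F$. Since
$(1-\theta)Q_i=\theta Q_e=Q=1$ at $(x,\nabla d)$, we obtain (ii).

\emph{Step 3. We compute the next term for $u=\phi|$.}
Extend $\theta$ smoothly outside the tube and write $\cK u=-\theta u+e'$. By (i)
and Lemma \ref{pp}, $\nabla e'\in\cP$. The inner part of $\eps\nabla^2e'$ has the
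form $\nabla d\otimes X$. It is symmetric, so it is a multiple of
$\nabla d\otimes\nabla d$. As $((1-\theta)A_i-\theta A_e)\nabla d\cdot\nabla d=0$
in the tube, Lemma \ref{pp} gives
\[
(1-\theta)\Lambda_ie'-\theta\Lambda_ee'\in\cP .
\]
By (\ref{bi}), $\Lambda u=(1-\theta)\Lambda_i(u+\cK u)-\theta\Lambda_e\cK u$.
Therefore, modulo $\cP$,
\[
\Lambda u\equiv(1-\theta)\Lambda_i\big((1-\theta)u\big)+\theta\Lambda_e(\theta u)
\equiv\dv\Big(\big((1-\theta)^2A_i+\theta^2A_e\big)\nabla u\Big).
\]
In the tube, (\ref{p}) and (\ref{ray}) show that the last expression equals
$(\eps^{-2}\phi''+\eps^{-1}\kappa\phi')|$. Away from the front it is negligible.
This proves (iii).
\end{proof}

\subsection{Construction of the internal layer and of the front}\label{s2}

\begin{proposition}\label{slow}
Let $N\ge3$ and $\beta_1,\dots,\beta_N\in C^\infty(\Gamma_0)$. There are smooth
functions $h_j$ on the front $\Gamma$, with $h_j|_{t=0}=\beta_j$, such that
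\[
\Gamma^\eps:=\Big\{d+\sum_{j=1}^N\eps^jh_j=0\Big\}
\]
satisfies $(\ref{law})$, and there is $a^\eps\in\phi(d^\eps/\eps)+\eps^2\cP$ with
$\cN(a^\eps)\in\eps^N\cP$.

Moreover, let $1\le k<N$. Adding $\beta$ to $\beta_{k+1}$ changes $a^\eps$ by
$\eps^k$ times an element of $\cP$ whose outer parts vanish and whose inner part
at $t=0$ is $\beta\,\phi'(y+\beta_1)$.
\end{proposition}

\begin{proof}
\emph{Step 1. We solve a modified equation along an arbitrary front.}
Let $\Gamma'$ be a front depending on $\sigma$ as above. In this step
$d,p,\kappa,\cP$ refer to $\Gamma'$. We claim that there are
$a\in\phi|+\eps^2\cP$ and a function on $\Gamma'$,
\begin{equation}\label{m}
m=\eps^{\ell-1}\D_td+c-\eps\kappa+\sum_{k=2}^{N-1}\eps^km_k,
\end{equation}
such that
\begin{equation}\label{mod}
\cN(a)-\eps\,m\,\chi(d)\,p\cdot\nabla a\in\eps^N\cP .
\end{equation}
Start with $a=\phi|$ and $m_k=0$. By (\ref{ray}), $\D_td$ is constant along rays.
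The function $\kappa$ differs from its extension along rays by a smooth multiple
of $d=\eps y$. Lemma \ref{K}(iii) then shows that the left side of (\ref{mod})
belongs to $\eps^2\cP$.

Suppose that it is $\eps^k$ times a family with principal part $(Y,Y_\pm)$, where
$2\le k<N$. Add $\eps^k\cE U$ to $a$, and add $\eps^km_k$ to $m$. By Lemma
\ref{K}(ii), this principal part becomes
\[
Y-L_0U-m_k\phi'\ \text{ on }\Gamma'_t\times\RR,\qquad
Y_\pm-f'(\phi(\pm\infty))U_\pm\ \text{ on }\overline{\Omega_\pm}.
\]
We take $m_k=\int Y\psi\,dy$ and $U_\pm=Y_\pm/f'(\phi(\pm\infty))$. The equation
$L_0U=Y-m_k\phi'$ has a unique profile solution with $\int U\psi\,dy=0$, and its
limits are $U_\pm$. To see this, subtract $U_+H+U_-(1-H)$ and use variation of
constants. The new principal part vanishes, so we have gained a factor $\eps$.
The claim follows by induction.

The choices made in this construction only affect negligible terms. Hence, for
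each $\sigma$, the function $m_k$ depends only on the corresponding front. We
write it $m_k[\Gamma']$. It is smooth in the parameters of any smooth family of
fronts.

\emph{Step 2. We choose the front so as to cancel $m$.}
Write $m=\eps^{\ell-1}(\cG[\Gamma']+\eps\cG_1[\Gamma',\eps])$, where
$\cG=\D_td+c$ if $\ell=1$ and $\cG=\D_td-\kappa$ if $\ell=2$. We regard these as
functions on $\Gamma$ by following its rays. From now on $d,p,\kappa$ refer again
to $\Gamma$. The law (\ref{lim}) means that $\cG[\Gamma]=0$.

If $h$ is constant along rays, the distance function of $\{d+\sigma h=0\}$ is
$d+\sigma h+O(\sigma^2)$. The derivative of $\cG$ at $\Gamma$ is therefore
\[
\cG'h=\D_th\quad(\ell=1),\qquad
\cG'h=\D_th-\dv\big(\tfrac12\D_\xi^2Q\,\nabla h\big)+(p\cdot\nabla\kappa)h
\quad(\ell=2).
\]
Here $\D_th=(\D_t-\D_td\;p\cdot\nabla)h$ is a derivative along the moving front.
The field $\frac12\D^2_\xi Q\,\nabla h$ is tangent to the level sets of $d$,
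because $\frac12\D_\xi^2Q\,\nabla d=p$. So $\cG'h=g$ is a linear transport
equation if $\ell=1$, and by (S1) it is a linear parabolic equation on a closed
manifold if $\ell=2$. In both cases it has a smooth solution on $[0,T]$ for any
smooth source and initial value.

Suppose that $h_1,\dots,h_{k-1}$ give
$\cG+\eps\cG_1=\eps^kg+O(\eps^{k+1})$. For $k=1$ this holds with the front
$\Gamma$. By smooth dependence on the parameters of the family
$\{d+\sum_{j<k}\sigma_1^jh_j+\sigma_2h_k=0\}$, evaluated at
$\sigma=(\eps,\eps^k)$, the addition of $\eps^kh_k$ replaces $g$ by
$g+\cG'h_k$. We solve $\cG'h_k=-g$ with $h_k|_{t=0}=\beta_k$. After $N$ steps,
$m$ is $\eps^N$ times a smooth function. Then (\ref{m}) gives (\ref{law}), and
(\ref{mod}) gives $\cN(a^\eps)\in\eps^N\cP$. Since $(d^\eps-d)/\eps$ is smooth, a
profile evaluated at $d^\eps/\eps$ does belong to the class $\cP$ of the limit
front.

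\emph{Step 3. We vary the initial shifts.}
Adding $\beta$ to $\beta_{k+1}$ leaves $h_1,\dots,h_k$ unchanged. It changes
$d^\eps$ by $\eps^{k+1}$ times a smooth function, whose value on $\Gamma_0$ at
$\eps=0$ is $\beta$. Join the two fronts by a smooth family. Along this family
Step 1 gives $a=\phi|+\eps^2F|$, with $F$ smooth in the parameters. The last
assertion follows from Taylor's formula.
\end{proof}

\subsection{Construction of the initial layer}\label{s3}

On the time scale $\tau$, the leading profile solves a nonlinear parabolic
equation in $(\tau,y)$, in which $x\in\Gamma_0$ is a parameter:
\begin{equation}\label{prof}
\D_\tau U=\D_y^2U+c\D_yU+f(U),\qquad U|_{\tau=0}=U_0 .
\end{equation}

\begin{lemma}\label{trans}
(i) There is $\beta_1\in C^\infty(\Gamma_0)$ such that $U-\phi(y+\beta_1)$ is
transient.

(ii) Let $X_0$ be a profile and let $Y$ be a transient profile on
$\Gamma_0\times\RR$. Let $X$ solve
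\begin{equation}\label{linprof}
\D_\tau X=\D_y^2X+c\D_yX+f'(U)X+Y,\qquad X|_{\tau=0}=X_0 .
\end{equation}
Then $X-\beta\,\phi'(y+\beta_1)$ is transient for some
$\beta\in C^\infty(\Gamma_0)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Uniform decay.}
By (\ref{basin}) and the theorem of Fife and McLeod \cite{FM}, for each $x$ the
solution $U$ converges, uniformly in $y$, to a translate $\phi(y+\beta_1(x))$.
The family of translates of $\phi$ is exponentially stable in the uniform norm,
with asymptotic phase \cite{Sa,He}. Continuous dependence on $x$ and compactness
of $\Gamma_0$ then give $|U-\phi(y+\beta_1)|\le Ce^{-\omega_0\tau}$, with
$\beta_1$ continuous.

After a translation in $y$, (\ref{linprof}) reads $\D_\tau X=L_0X+qX+Y$ with
$q=O(e^{-\omega_0\tau})$. As $e^{\tau L_0}$ is bounded, Gronwall's lemma shows
that $X$ is bounded. Hence $qX+Y=O(e^{-\omega\tau})$. Applying $\Pi$ and $1-\Pi$
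to Duhamel's formula gives $|X-\beta\phi'|\le Ce^{-\omega\tau}$, with $\beta$
continuous.

\emph{Step 2. Derivatives in $y$.}
Let $W$ be the difference in (i), and afterwards the difference in (ii). For
$j\ge1$, the function $Z=\D_y^jW$ solves
\[
\D_\tau Z=\D_y^2Z+c\D_yZ+f'(U)Z+Y_j .
\]
By induction on $j$, $|Y_j|\le C_ke^{-\omega\tau}(1+|y|)^{-k}$ for all $k$.
Interior gradient estimates for $\D_y^{j-1}W$ give $|Z|\le Ce^{-\omega\tau}$.
Rapid decrease in $y$ persists on bounded time intervals. For $\tau$ and $|y|$
large we have $f'(U)\le-\omega_0$, so a large multiple of
$e^{-\omega\tau}|y|^{-k}$ is a barrier for $\pm Z$. Thus $Z$ obeys the same
bounds as $Y_j$.

\emph{Step 3. Derivatives in $x$.}
Assume that $\beta_1\in C^k$ and that the bounds of Steps 1 and 2 hold for the
$x$-derivatives of $U-\phi(y+\beta_1)$ up to order $k$. For $|\alpha|=k+1$, the
chain rule formally gives
$\D_x^\alpha\phi(y+\beta_1)=\D^\alpha_x\beta_1\,\phi'+P_\alpha$, where $P_\alpha$
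only involves derivatives of $\beta_1$ of order at most $k$. The function
$\D_x^\alpha U-P_\alpha$ solves (\ref{linprof}), with a source that satisfies the
bounds needed in Steps 1 and 2. Hence it converges, with those bounds, to a
multiple of $\phi'(y+\beta_1)$. So $\D_x^\alpha U$ converges uniformly,
$\beta_1\in C^{k+1}$, and the induction continues. For (ii), translate $y$ by
$\beta_1$, so that $q$ is transient, and differentiate the equation in $x$.
Finally, the equations give the derivatives in $\tau$.
\end{proof}

\begin{proposition}\label{app}
In Proposition $\ref{slow}$ one can choose $\beta_1,\dots,\beta_N$, and then
$v^\eps\in\cT$, so that
\begin{equation}\label{ind}
\cN(a^\eps+v^\eps)-\cN(a^\eps)\in\eps^k\cT,\qquad
(a^\eps+v^\eps-u^\eps)|_{t=0}\in\eps^k\cP
\end{equation}
hold with $k=N$. Here $u^\eps|_{t=0}$ is given by $(\ref{data})$.
\end{proposition}

\begin{proof}
Lemmas \ref{pp} and \ref{K} apply to transient profiles, $\tau$ being a
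parameter. Since $t\cT=\eps^\ell\tau\cT\subset\eps\cT$, only the principal part
at $t=0$ matters. We extend such principal parts to $t>0$ by a smooth family of
diffeomorphisms which carries $\Omega_\pm(0)$ to $\Omega_\pm(t)$. The operator
$\eps^\ell\D_t$ acts as $\D_\tau-c\D_y$ on inner parts and as $\D_\tau$ on outer
parts. Note also that $f(a+v)-f(a)\in\cT$ for $a\in\cP$ and $v\in\cT$.

Take $\beta_1$ from Lemma \ref{trans}. On $\overline{\Omega_\pm(0)}$, let $U_\pm$
solve $\D_\tau U_\pm=f(U_\pm)$ with initial value $U_0(x,\pm\infty)$. By
(\ref{basin}), $U_\pm-\phi(\pm\infty)$ is transient. On $\Gamma_0$, $U_\pm$ is
the limit of $U$ as $y\to\pm\infty$. Let $v^\eps$ have inner part
$U-\phi(y+\beta_1)$ and outer parts $U_\pm-\phi(\pm\infty)$. Then (\ref{ind})
holds with $k=1$.

Assume (\ref{ind}) for some $k<N$. Divide its two expressions by $\eps^k$, and
call $-Y$ and $-X_0$ their principal parts. Let $X$ solve (\ref{linprof}), and
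let $\beta$ be given by Lemma \ref{trans}(ii). The solutions $X_\pm$ of
$\D_\tau X_\pm=f'(U_\pm)X_\pm+Y_\pm$, with initial values $X_{0,\pm}$, are
transient. On $\Gamma_0$ they are the limits of $X$. We add $\beta$ to
$\beta_{k+1}$. We add to $v^\eps$ the product of $\eps^k$ and of a transient
family with inner part $X-\beta\phi'(y+\beta_1)$ and outer parts $X_\pm$.

By the last assertion of Proposition \ref{slow} and the identity $L_0\phi'=0$,
the first expression in (\ref{ind}) changes by $\eps^k$ times a transient family
with inner part
\[
\D_\tau X-\D_y^2X-c\D_yX-f'(U)X=Y
\]
and outer parts $Y_\pm$. The second changes by $\eps^k$ times a family with
principal part $X_0$. So (\ref{ind}) holds with $k+1$.
\end{proof}

\subsection{Construction of $w^\eps$}\label{s4}

We first estimate the resolvent of plane fronts. We then compare the linearized
operator with that of a plane front, deduce a linear estimate, and close the
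nonlinear argument. Write
$\|w\|_k:=\|(1-\eps^2\Lambda)^{k/2}w\|_{L^2(\TT^n)}$ for $k\in\mathbb N$. By
ellipticity, this norm is equivalent to
$\sum_{|\alpha|\le k}\|(\eps\D_x)^\alpha w\|_{L^2}$, uniformly in $\eps$.

\subsubsection{Plane fronts}

\begin{lemma}\label{res}
If $(x,\xi)$ is stable, there is $C$ such that, for $\re\lambda>0$ and
$p\cdot\eta=0$,
\begin{equation}\label{resest}
\|(\lambda-L_\eta)^{-1}\|_{L^2\to L^2}\le\frac{C}{\re\lambda+|\eta|^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $Q(x,\zeta\xi+\eta)\ge c_1(\zeta^2+|\eta|^2)$ with $c_1>0$. Hence
\begin{equation}\label{coer}
\re\langle(\lambda-L_\eta)v,v\rangle\ge
c_1\|\D_yv\|^2+(\re\lambda+c_1|\eta|^2-C)\|v\|^2 .
\end{equation}
This settles the case where $\re\lambda+|\eta|^2$ is large. Next,
$\D_\xi^2Q$ is bounded, so $R(D_y,\eta)$ has norm $O(|\eta|^2)$ and is norm
continuous in $\eta$. For bounded $\eta$ and large $|\lambda|$, comparison with
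$\D_y^2$ gives a bound $C/|\lambda|$. On compact subsets of $\{\re\lambda\ge0\}$
which avoid $(\lambda,\eta)=(0,0)$, the resolvent is bounded by continuity, by
(S2), and by the spectral properties of $L_0$.

It remains to treat small $(\lambda,\eta)$. Decompose $L^2$ by means of $\Pi$.
The block of $\lambda-L_\eta$ on $\ker\Pi$ has a bounded inverse, and the
off-diagonal blocks are $O(|\eta|^2)$. The Schur complement is the number
\[
z=\lambda+\int\psi\,R(D_y,\eta)\phi'\,dy+O(|\eta|^4).
\]
The Hessian of $Q$ is even and homogeneous of degree $0$, so
\[
R(\zeta,\eta)=\tfrac12\D_\xi^2Q(x,\xi)(\eta,\eta)
+O\big(|\eta|^2\min(1,|\eta|/|\zeta|)\big).
\]
By Plancherel's theorem and dominated convergence,
$z=\lambda+\frac12\D_\xi^2Q(\eta,\eta)+o(|\eta|^2)$. Then (S1) gives
$\re z\ge(\re\lambda+|\eta|^2)/C$, and (\ref{resest}) follows.
\end{proof}

\subsubsection{A reduced operator}

Fix $t_0$ and $x_0\in\Gamma_{t_0}$, and a hyperplane through $x_0$ transverse to
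$p(t_0,x_0)$. For $(\eps,t,x)$ near $(0,t_0,x_0)$, let $s\in\RR^{n-1}$ be the
point at which the ray of $\Gamma^\eps_t$ through $x$ meets this hyperplane, and
let $r=d^\eps(t,x)$. Then $(s,r)$ are coordinates, smooth in $(\eps,t)$, and
$p^\eps\cdot\nabla s=0$. Let $J$ be the corresponding change of variables,
multiplied by the square root of the Jacobian so as to preserve $L^2$ norms. In
these coordinates $Q$ becomes
\[
\tilde Q(\eta,\zeta)=Q\Big(x,\zeta\nabla d^\eps+\sum_j\eta_j\nabla s_j\Big).
\]
Let $Q^\flat$ be $\tilde Q$ with its coefficients frozen at $(0,t_0,x_0)$.

\begin{lemma}\label{nf}
Let $\delta>0$. There are a neighborhood $\cO$ of $(t_0,x_0)$ and a cut-off
$\tilde\chi$, equal to $1$ on $\cO$, such that for small $\eps$ and for $w$
supported in $\cO$,
\[
-J\tilde\chi\Lambda w=\big(Q^\flat(D)+D_s\cdot BD_s+E\big)Jw .
\]
The operators $B$ and $E$ depend on $(\eps,t)$ and act on $L^2(\RR^n)$, with
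$\|B\|\le\delta$ and $\|E\|\le C$.
\end{lemma}

\begin{proof}
We use the classical pseudodifferential calculus \cite[Chapter 18]{Ho}. Modulo a
smoothing operator,
$\Lambda=\Lambda_i-\Lambda_i(\Lambda_i+\Lambda_e)^{-1}\Lambda_i$. The operators
$\Lambda_i$ and $\Lambda_e$ have zero subprincipal symbol. This property is
preserved by elliptic inversion, and by symmetric products $ABA$, in which the
two Poisson brackets cancel. It is also preserved by $J$, which is the action of
a change of variables on half-densities. So in the new coordinates $-\Lambda$ has
principal symbol $\tilde Q$ and zero subprincipal symbol.

Since $Q(x,\nabla d^\eps)=1$ and $p^\eps\cdot\nabla s=0$, the function
$\tilde Q-\zeta^2$ vanishes to second order on $\{\eta=0\}$. Thus
\[
\tilde Q=\zeta^2+\eta\cdot\mathsf b\,\eta,
\]
where $\mathsf b$ is a real symmetric matrix, homogeneous of degree $0$ in
$(\eta,\zeta)\neq0$ and smooth in all variables. Indeed, use Taylor's formula
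near $\eta=0$, take a multiple of the identity elsewhere, and glue by a partition
of unity on the sphere.

Let $\mathsf b^\flat$ be the frozen value of $\mathsf b$. Multiply
$\mathsf b-\mathsf b^\flat$ by a cut-off equal to $1$ near $\overline\cO$, and
cut off the low frequencies. Let $B'$ be the Weyl quantization of the result.
Over a neighborhood of $\overline\cO$, the operator $Q^\flat(D)+D_s\cdot B'D_s$
has principal symbol $\tilde Q$. Its subprincipal symbol vanishes, because
$\mathsf b$ is symmetric. On functions supported in $\cO$ it therefore differs
from $-J\tilde\chi\Lambda J^{-1}$ by an operator bounded on $L^2$. The low
frequencies of $Q^\flat(D)$ also contribute a bounded operator.

If $\cO$, the supports of the cut-offs and $\eps$ are small, the symbol of $B'$
has norm at most $\delta/2$. Then $B'$ is the sum of an operator $B$ of norm at
most $\delta$ and of a smoothing operator, uniformly in $(\eps,t)$. The
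contribution of the latter goes into $E$.
\end{proof}

\subsubsection{Estimates for the linearized equation}

\begin{proposition}\label{lin}
Let $M>0$, and let $q$ satisfy $|q-f'(\phi(d^\eps/\eps))|\le M\eps^2$. Put
$\cL:=\eps^\ell\D_t-\eps^2\Lambda-q$. There is $C$ such that, for small $\eps$,
for $T'\le T$, and for smooth $w$ with $w|_{t=0}=0$,
\[
\|w\|_{L^2((0,T')\times\TT^n)}\le C\eps^{-\ell}\,\|\cL w\|_{L^2((0,T')\times\TT^n)} .
\]
\end{proposition}

\begin{proof}
To each point $(t_0,x_0)$ of the front we attach the neighborhood given by Lemma
\ref{nf}. We take $\delta$ small in terms of the constant of Lemma \ref{res} at
that point, as specified below. Finitely many of these neighborhoods cover the
front. Choose smooth functions $\chi_j(t,x)$ with $\sum_{j\ge0}\chi_j^2=1$, such
that $\chi_0$ vanishes near the front and each other $\chi_j$ is supported in one
of the neighborhoods. For small $\eps$ we have $q\le-\omega_0$ on the support of
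$\chi_0$.

\emph{Step 1. The case $c=0$, $\ell=2$.}
The operator $L_\eta$ is self-adjoint, so (\ref{resest}) gives
$-L_\eta\ge|\eta|^2/C_1$. Let $j\ge1$ and $v=J(\chi_jw)$. We apply Lemma
\ref{nf}, take the Fourier transform in $s$, and set $y=r/\eps$. If
$\delta$ is small in terms of $C_1$, we find
\[
\langle(-\eps^2\Lambda-q)\chi_jw,\chi_jw\rangle
\ge(C_1^{-1}-\delta)\|\eps D_sv\|_{L^2}^2-C\eps^2\|v\|_{L^2}^2
\ge-C\eps^2\|w\|_0^2 .
\]
For $j=0$ the left side is nonnegative. The operator
$\Lambda-\sum_j\chi_j\Lambda\chi_j=\frac12\sum_j[\chi_j,[\chi_j,\Lambda]]$ is of
order $0$. Summing over $j$, we obtain
\[
\langle(-\eps^2\Lambda-q)w,w\rangle\ge-C\eps^2\|w\|_0^2 .
\]
The $L^2$ energy estimate and Gronwall's lemma give the result.

\emph{Step 2. The case $\ell=1$, with frozen coefficients.}
Let $\gamma\ge1$ and $\mu:=\eps\gamma\le1$. Denote by $|\cdot|_\gamma$ the $L^2$
norm in space and in $t\in(0,T')$, with the weight $e^{-\gamma t}$, and put
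$|v|_{1,\gamma}:=|v|_\gamma+|\eps\nabla v|_\gamma$. On $\RR^n$ consider
\[
\cL^\flat:=\eps\D_t-c\eps\D_r+\eps^2Q^\flat(D)-f'(\phi(r/\eps)).
\]
We claim that if $\cL^\flat v=F+\eps D_s\cdot F'$ and $v|_{t=0}=0$, then
\begin{equation}\label{frozen}
\sqrt\mu\,|v|_{1,\gamma}+|\eps D_sv|_\gamma\le
C_2\big(\mu^{-1/2}|F|_\gamma+|F'|_\gamma\big),
\end{equation}
where $C_2$ depends only on the frozen operator.

Extend $F$ and $F'$ by zero for $t>T'$, and solve forward in time. This does not
alter $v$ on $[0,T']$. After a Laplace transform in $t$, a Fourier transform in
$s$ and a rescaling, the equation reads
$(\lambda-L_\eta)\hat v=\hat F+\eta\cdot\hat F'$ with $\re\lambda=\mu$. By
(\ref{resest}),
\[
(\mu+|\eta|^2)^{1/2}\|\hat v\|\le C\big(\mu^{-1/2}\|\hat F\|+\|\hat F'\|\big).
\]
Multiplying (\ref{coer}) by $\mu$ gives the same bound for
$\sqrt\mu\,\|\D_y\hat v\|$. The Paley--Wiener and Plancherel theorems yield
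(\ref{frozen}).

\emph{Step 3. The case $\ell=1$, with variable coefficients.}
By (\ref{lim}) and (\ref{ray}), $\D_td=-c$ in the whole tube. Hence the field $p$
of the limit front is independent of $t$ there, and so is $s$ when $\eps=0$. It
follows that
\[
\D_tr=-c+O(\eps),\qquad \D_ts=O(\eps).
\]
The commutator $[\Lambda,\chi_j]$ is of order $1$, so
\[
|\cL(\chi_jw)|_\gamma\le C\big(|\cL w|_\gamma+\eps|w|_{1,\gamma}\big).
\]
Let $j\ge1$ and $v=J(\chi_jw)$. These facts and Lemma \ref{nf} give
$\cL^\flat v=F+\eps D_s\cdot F'$, where
\[
F'=-B\,\eps D_sv,\qquad
|F|_\gamma\le C\big(|\cL w|_\gamma+\eps|w|_{1,\gamma}\big).
\]
We have chosen $\delta$ so that $C_2\delta\le\frac12$. Then $F'$ is absorbed in
(\ref{frozen}), and
\[
\eps\gamma\,|\chi_jw|_{1,\gamma}\le C\big(|\cL w|_\gamma+\eps|w|_{1,\gamma}\big).
\]
For $j=0$ the same inequality follows from the $L^2$ energy estimate, since
$q\le-\omega_0$ on the support of $\chi_0$. The constants do not depend on
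$\gamma$, $\eps$ or $T'$. We sum over $j$ and fix $\gamma$ large enough to absorb
the last term. This proves the proposition for $\eps\le1/\gamma$.
\end{proof}

\subsubsection{The nonlinear estimate}

Let $N$ be large, and take $a^\eps,v^\eps$ from Proposition \ref{app}. Subtract
from $a^\eps+v^\eps$ the initial error in (\ref{ind}), which is a function of $x$
alone. We obtain a function $\tilde a$ with the initial value (\ref{data}). With
$\omega=\omega_0/2$, it satisfies, for all $\alpha$ and $k$,
\[
|(\eps\D_x)^\alpha\tilde a|\le C_\alpha,\qquad
\|\cN(\tilde a)\|_k\le C_k\eps^N,\qquad
|\tilde a-\phi(d^\eps/\eps)|\le C(\eps^2+e^{-\omega\tau}).
\]
Equation (\ref{eq}) is semilinear parabolic. It has a unique local smooth
solution, which can be continued as long as it is bounded. Let
$w=u^\eps-\tilde a$, and let $[0,T']\subset[0,T]$ be the largest interval on
which $\|w\|_{L^\infty}\le\eps^2$. There
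\begin{equation}\label{w}
\eps^\ell\D_tw-\eps^2\Lambda w-\tilde q\,w=-\cN(\tilde a),\qquad w|_{t=0}=0,
\end{equation}
where $\tilde q=\int_0^1f'(\tilde a+zw)\,dz$. For small $\eps$ we have
$|\tilde q|\le C_0$ with $C_0\ge1$ independent of $N$. Indeed, all the
corrections after the leading profiles are $O(\eps)$.

Let $t_\eps=(2/\omega)\eps^\ell|\ln\eps|$. For $t\le\min(t_\eps,T')$, the $L^2$
energy estimate for (\ref{w}) gives
\[
\|w(t)\|_0\le C\eps^Ne^{C_0\tau}\le C\eps^{N-2C_0/\omega}.
\]
For $t>t_\eps$ we have $|\tilde q-f'(\phi(d^\eps/\eps))|\le M\eps^2$. Apply
Proposition \ref{lin} with $q=\tilde q$ for $t>t_\eps$ and
$q=f'(\phi(d^\eps/\eps))$ for $t\le t_\eps$. The term $(\tilde q-q)w$ is a
source, which we have just estimated. Hence
\begin{equation}\label{L2}
\|w\|_{L^2((0,T')\times\TT^n)}\le C\eps^{N-2C_0/\omega-2}.
\end{equation}

Fix an integer $k>n/2$.As $|w|\le1$, Moser's inequality gives
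$\|f(\tilde a+w)-f(\tilde a)\|_k\le C\|w\|_k$. Therefore
\[
\frac{\eps^\ell}{2}\frac{d}{dt}\|w\|_k^2+\|w\|_{k+1}^2
\le C\|w\|_k^2+C\eps^{2N}
\le\|w\|_{k+1}^2+C\|w\|_0^2+C\eps^{2N},
\]
where the second inequality is obtained by interpolation. We integrate in time,
and use (\ref{L2}) and the Sobolev inequality
$\|w\|_{L^\infty}\le C\eps^{-n/2}\|w\|_k$. This gives
\[
\|w\|_{L^\infty((0,T')\times\TT^n)}\le C\eps^{N-N_0},\qquad
N_0:=\frac{2C_0}{\omega}+3+\frac n2 .
\]
The number $N_0$ does not depend on $N$. Choose $N\ge N_0+K+1$. For small $\eps$
the right side is less than $\eps^2/2$, so that $T'=T$. Finally,
$w^\eps:=u^\eps-a^\eps-v^\eps=w+O(\eps^N)$ is $O(\eps^K)$. Theorem \ref{main2} is
proved, and Theorem \ref{main} with it. \hfill$\Box$

\end{document}
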